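\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A necessary and sufficient condition for a persistent hub\\ in preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a preferential attachment graph has a persistent hub, for an arbitrary positive attachment function $f$ and an arbitrary number $m$ of edges per new vertex. A persistent hub exists with probability zero or one, according to the convergence of a series built from a single pure birth process. In particular, the bound $f(k)\ge ck^{1/2+\eps}$ alone guarantees a hub. This extends Galashin's theorem for convex $f$ and proves his conjecture for superlinear $f$. We also find exactly which lower bounds on $f$ force a hub, and exactly which upper bounds make $\sum f(k)^{-2}<\infty$ sufficient. That condition is not sufficient for nondecreasing $f$, and the existence of a hub can depend on $m$.
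\end{abstract}

\section{Introduction}

Fix $m\in\N=\{1,2,\dots\}$ and $f:\N\to(0,\infty)$. Start with two vertices joined by $m$ parallel edges. New vertices arrive one by one, and each sends $m$ edges, one per step, to older vertices. The endpoint of each edge is chosen with probability proportional to $f$ of its current degree.

A vertex is a \emph{persistent hub} if it has maximal degree at all but finitely many steps. It is a \emph{strict} persistent hub if, at all but finitely many steps, it is the only vertex of maximal degree. Our proofs also cover other initial conditions, including the rooted trees of \cite{Iyer,IyerCounter}; see Section~\ref{sec:embedding}.

\subsection{Previous results}

Galashin \cite{Gal} proved that a persistent hub exists almost surely, for every $m$, if $f$ is convex and unbounded. Motivated by a theorem of Dereich and M\"orters \cite{DM} on a related model, he asked whether the right condition in general is
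\begin{equation}\label{S}
\sum_{k\ge1} f(k)^{-2}<\infty. \tag{S}
\end{equation}
He also made the weaker conjecture that every superlinear $f$ gives a persistent hub. The best results since then that we know of are as follows.

\begin{itemize}
\item For general $m$, Banerjee and Bhamidi \cite{BB} proved that there is a hub if \eqref{S} holds, $f$ is nondecreasing and $f(k)=O(k)$. Under regularity assumptions, they proved that there is none if \eqref{S} fails. They also treat varying numbers of edges per vertex, which we do not.

\item For $m=1$, Iyer \cite{Iyer}, improving on \cite{BB}, proved that \eqref{S} is always necessary. He proved that it is sufficient if $\sum_n\prod_{k\le n}\frac{f(k)}{f(k)+\lambda}<\infty$ for some $\lambda>0$, which covers $f(k)=O(k)$. He also proved that there is a hub if $\max_{k\le n}f(k)/k\le\kappa f(n)/n$ for some $\kappa$ and all $n$.

\item For $m=1$ and $\sum 1/f(k)<\infty$, sufficient conditions for a vertex of infinite degree in the limiting tree are given in \cite{OS,IL,Lod}.

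\item Iyer \cite{IyerCounter}, modifying a construction of Galganov and Ilienko \cite{GI}, showed that \eqref{S} is not sufficient for $m=1$. His function is not monotone and has $\liminf f(k)/k=0$.
\end{itemize}

These results leave open the superlinear conjecture, the monotone case, and the correct general criterion. We settle all three.

\subsection{New results}

For $j\ge0$ put
\[
a_j=\frac1{f(m+j)},\qquad \Phi_j=\sum_{l=0}^{j-1}a_l,\qquad \sigma_j^2=\sum_{l\ge j}a_l^2,
\]
and let $\Phi_\infty=\lim\Phi_j\in(0,\infty]$. Let $E_0,E_1,\dots$ be independent exponential variables of mean one. Under \eqref{S} the following series converges almost surely and in $L^2$, and we define
\[
R_j=\sum_{l\ge j}a_l(E_l-1),\qquad U_j=R_j-\Phi_j,\qquad F(x)=\P(U_0\le x).
\]
Our criterion is
\begin{equation}\label{C}
\sum_{j\ge0}F(U_j)<\infty\quad\text{almost surely}. \tag{C}
\end{equation}
Since $U_j$ depends only on $(E_l)_{l\ge j}$, convergence of this series is a tail event. So if \eqref{C} fails, the series diverges almost surely.

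In the continuous-time embedding used below, $F(U_j)$ is the probability that a newcomer ends up ahead of a vertex of degree $m+j$, given the future waiting times of that vertex.

\begin{thm}\label{thm:main}
Let $m\in\N$ and $f:\N\to(0,\infty)$ be arbitrary. If \eqref{S} and \eqref{C} hold, then almost surely there is a strict persistent hub. Otherwise, almost surely there is no persistent hub.

If $\sum_k1/f(k)<\infty$, then almost surely a vertex is a persistent hub if and only if its degree tends to infinity. In that case \eqref{C} is therefore also necessary and sufficient for the limiting graph to have a vertex of infinite degree.
\end{thm}

Call $(f,m)$ \emph{persistent} if \eqref{S} and \eqref{C} hold. The criterion yields explicit conditions that are best possible.

\begin{thm}[Lower bounds on $f$]\label{thm:lower}
Fix $m$ and $g:\N\to(0,\infty)$. The pair $(f,m)$ is persistent for every $f\ge g$ if and only if
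\begin{equation}\label{eq:lower}
\sum_{k\ge n}g(k)^{-2}=O(n^{-\eps})\quad\text{for some }\eps>0.
\end{equation}
If \eqref{eq:lower} fails and $g$ is nondecreasing, there is a nondecreasing counterexample $f$.
\end{thm}

\begin{thm}[Upper bounds on $f$]\label{thm:upper}
Fix $m$ and $h:\N\to(0,\infty)$ with $\sum h(k)^{-2}<\infty$. The pair $(f,m)$ is persistent for every $f\le h$ satisfying \eqref{S} if and only if
\begin{equation}\label{eq:upper}
\liminf_{n\to\infty}\frac1{\sqrt{\log n}}\sum_{k\le n}\frac1{h(k)}>0.
\end{equation}
If \eqref{eq:upper} fails and $h$ is nondecreasing, there is a nondecreasing counterexample $f$.
\end{thm}

\begin{cor}\label{cor}
For every $m$ the following hold.
\begin{enumerate}
\item[(a)] If $f(k)\ge ck^{1/2+\eps}$ for some $c,\eps>0$, there is almost surely a strict persistent hub. This covers every $f$ with $\liminf f(k)/k>0$, hence every convex unbounded $f$ and every superlinear $f$.
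\item[(b)] If $f(k)=O(k\sqrt{\log k})$, or if $f$ is regularly varying, then $(f,m)$ is persistent if and only if \eqref{S} holds.
\item[(c)] There are nondecreasing $f$ satisfying \eqref{S} for which almost surely there is no persistent hub. For any $A>1/2$, one such $f$ satisfies $f(k)\ge\sqrt k\,\log^A(k+1)$, and another satisfies $f(k)\le k\log^A(k+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:main}--\ref{thm:upper} to the stated bounds. A regularly varying $f$ falls under (a) if its index exceeds $1/2$, and is $O(k)$ otherwise.
\end{proof}

Condition \eqref{S} does not depend on $m$, but persistence does.

\begin{thm}\label{thm:m}
For every $f$ there is $m_*\in\{0,1,2,\dots,\infty\}$ such that $(f,m)$ is persistent if and only if $m\le m_*$. Every value of $m_*$ occurs.
\end{thm}

Condition \eqref{C} lies between two deterministic conditions: $\sum\E F(U_j)<\infty$ is sufficient for it and $\sum F(\E U_j)<\infty$ is necessary (Lemma~\ref{lem:tests}). Neither is equivalent to it (Proposition~\ref{prop:examples}).

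\subsection{Method}

We use the exponential embedding of Athreya--Karlin \cite{AK} and Rubin (see \cite{Dav}). Centred waiting times play the role of the martingales in \cite{DM,BB}. They give each vertex a limiting score, and we show that a persistent hub is the same thing as a vertex of minimal score.

As in \cite{OS,Iyer}, we count potential challengers along a genealogy. The new step is to stop the count at the first vertex whose provisional score crosses a threshold. Log-concavity then makes the stopped count subcritical, with no assumption on the growth of the population (Lemma~\ref{lem:key}). This gives a hub with probability bounded below uniformly over initial configurations, and hence with probability one.

Our counterexamples alternate long fast stretches with slow ones, an idea taken from \cite{GI,IyerCounter}.

We use the zero--one laws of Kolmogorov and L\'evy, and three further standard facts.
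\begin{itemize}
\item Convolutions of log-concave densities are log-concave, and a log-concave density has log-concave distribution and survival functions \cite{Pre}.
\item Two decreasing events determined by a sequence of independent real random variables are nonnegatively correlated (Harris' inequality \cite{Har}).
\item If events $A_n$ are adapted to a filtration $(\mathcal G_n)$, then almost surely on $\{\sum\P(A_n\mid\mathcal G_{n-1})=\infty\}$ infinitely many of them occur (the conditional Borel--Cantelli lemma).
\end{itemize}

\section{Estimates for one birth process}

For $0\le d\le j$ write $T_{d,j}=\sum_{l=d}^{j-1}a_lE_l$ and $T_j=T_{0,j}$.

\begin{lemma}\label{lem:anti}
Let $Y=\sum_l c_l(E_l-1)$ with real $c_l$ and $\sigma^2=\sum c_l^2\in(0,\infty)$. Then $\P(Y\le-\sigma/12)\ge1/144$.
\end{lemma}

\begin{proof}
We have $\E Y^4\le3\sigma^4+6\sum c_l^4\le9\sigma^4$. H\"older's inequality $\sigma^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$ gives $\E|Y|\ge\sigma/3$. Since $\E Y=0$, the Cauchy--Schwarz inequality yields
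\[
\sigma/6\le\E\max(-Y,0)\le\sigma/12+\sigma\,\P(Y\le-\sigma/12)^{1/2}.\qedhere
\]
\end{proof}

For the rest of this section assume \eqref{S}. Let $G_j$ and $F_j$ be the distribution functions of $R_j$ and $U_j$, so that $F_0=F$. They are continuous, because each of these variables has an independent exponential summand. For $d\le j$,
\begin{equation}\label{eq:decomp}
U_d=T_{d,j}+U_j=(T_{d,j}-\Phi_j)+R_j,
\end{equation}
and $R_j$ is independent of $E_0,\dots,E_{j-1}$. As $R_j\to0$, the sequence $U_j$ almost surely decreases strictly to $-\Phi_\infty$. In particular $F\le F_d$ for every $d$.

\begin{lemma}\label{lem:basic}
For all $j\ge0$ and $t,t'\ge0$:
\begin{enumerate}
\item[(a)] $\P(R_j\le0)\ge1/e$ and $\P(R_j\ge0)\ge1/e$;
\item[(b)] $G_j(-t-t')\le e\,G_j(-t)\,G_j(-t')$;
\item[(c)] $G_j(-t)\le\exp\bigl(-t^2/(2\sigma_j^2)\bigr)$;
\item[(d)] $F(x)>0$ if and only if $x>-\Phi_\infty$, and if $t>0$ then $F(x-t)/F(x)\to0$ as $x\downarrow-\Phi_\infty$.
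\end{enumerate}
\end{lemma}

\begin{proof}
The partial sums of $R_j$ have log-concave densities. So $G_j$ and $1-G_j$ are pointwise limits of log-concave functions, and are log-concave.

(a) This is the one-dimensional Gr\"unbaum inequality. Since $G_j(R_j)$ is uniform on $(0,1)$, Jensen's inequality gives $\log G_j(0)\ge\E\log G_j(R_j)=-1$. The same argument applies to $1-G_j$.

(b) Log-concavity gives $G_j(0)G_j(-t-t')\le G_j(-t)G_j(-t')$. Now use (a).

(c) For $z\ge0$ we have $\E e^{-z(E_0-1)}=e^z/(1+z)\le e^{z^2/2}$. Hence $\E e^{-\lambda R_j}\le e^{\lambda^2\sigma_j^2/2}$ for $\lambda\ge0$. Apply Markov's inequality with $\lambda=t/\sigma_j^2$.

(d) We know that $U_0>-\Phi_\infty$ almost surely. If $x>-\Phi_\infty$, choose $j\ge1$ with $x+\Phi_j>0$. Then $F(x)\ge\P(T_j\le x+\Phi_j)\,G_j(0)>0$.

The limit is trivial if $\Phi_\infty<\infty$. If $\Phi_\infty=\infty$, log-concavity shows that $F(x-t)/F(x)$ decreases to some $\rho\ge0$ as $x\downarrow-\infty$. Then $F(-kt)\ge\rho^kF(0)$ for all $k$. Since $F=G_0$, part (c) forces $\rho=0$.
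\end{proof}

\begin{lemma}\label{lem:tests}
We have
\[
\sum_j\E F(U_j)<\infty\ \Longrightarrow\ \eqref{C}\ \Longrightarrow\ \sum_jF(-\Phi_j)<\infty\ \Longrightarrow\ jF(-\Phi_j)\to0.
\]
\end{lemma}

\begin{proof}
The first implication is clear, and the last holds because the terms are nonincreasing. For the middle one we use the argument of Jeulin's lemma. Put $Z=\sum_jF(U_j)$ and choose $L$ with $\P(Z>L)\le1/(2e)$. By Lemma~\ref{lem:basic}(a),
\[
L\ge\E\bigl[Z\one_{\{Z\le L\}}\bigr]\ge\sum_jF(-\Phi_j)\,\P(R_j\ge0,\ Z\le L)\ge\frac1{2e}\sum_jF(-\Phi_j).\qedhere
\]
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{lem:key}
\begin{enumerate}
\item[(a)] For all $d\ge0$ and $x\in\mathbb R$,
\[
\P\bigl(U_d\le x,\ \text{ or }\ T_{d,j}-\Phi_j\le x\text{ for some }j\ge d\bigr)\le e\,F_d(x).
\]
\item[(b)] Assume \eqref{C}. There is $\delta_0>0$ such that, for all $d\ge0$ and all $x$ with $F(x)\le\delta_0$,
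\[
\sum_{j>d}\E\Bigl[F(x-T_{d,j})\,\one_{\{T_{d,j}-\Phi_j>x\}}\Bigr]\le\frac12F_d(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S_j=T_{d,j}-\Phi_j$, so that $U_d=S_j+R_j$.

(a) Let $J$ be the first $j\ge d$ with $S_j\le x$, and $J=\infty$ if there is none. The event $\{J=j\}$ is independent of $R_j$. Lemma~\ref{lem:basic}(a) therefore gives $\P(J=j)\le e\,\P(J=j,\,U_d\le x)$ for finite $j$. Sum over $j$ and add $\P(J=\infty,\,U_d\le x)$.

(b) The left side vanishes if $x\le-\Phi_\infty$, so let $x>-\Phi_\infty$. We bound its $j$th term in two ways.

Let $T'_j$ be a copy of $T_j$ independent of everything else. By \eqref{eq:decomp}, $F(z)=\E G_j(z+\Phi_j-T'_j)$ for all $z$. So the $j$th term equals
\[
\E\bigl[G_j\bigl(-(S_j-x)-T'_j\bigr)\one_{\{S_j>x\}}\bigr].
\]
On $\{S_j>x\}$ both $S_j-x$ and $T'_j$ are nonnegative. By Lemma~\ref{lem:basic}(b) and independence, the term is at most
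\[
e\,\E G_j(x-S_j)\;\E G_j(-T'_j)=e\,F_d(x)\,F(-\Phi_j).
\]

On the other hand, $T_{d,j}\ge a_{j-1}E_{j-1}$ and $F\le F_d$. So the $j$th term is also at most $r_j(x)F_d(x)$, where
\[
r_j(x)=\E F(x-a_{j-1}E_{j-1})/F(x).
\]
By Lemma~\ref{lem:basic}(d) and bounded convergence, $r_j(x)\to0$ as $x\downarrow-\Phi_\infty$.

The whole sum is thus at most $\eta(x)F_d(x)$, where
\[
\eta(x)=\sum_{j\ge1}\min\{eF(-\Phi_j),\,r_j(x)\}
\]
does not depend on $d$. By Lemma~\ref{lem:tests} and dominated convergence, $\eta(x)\to0$ as $x\downarrow-\Phi_\infty$. Choose $x_0>-\Phi_\infty$ with $\eta\le1/2$ on $(-\Phi_\infty,x_0]$, and put $\delta_0=F(x_0)/2$.
\end{proof}

\section{Hubs and scores}\label{sec:embedding}

Call a vertex \emph{active} if it is an initial vertex or has placed all its $m$ edges. Its \emph{level} is its degree minus $m$. At each step one active vertex is chosen, a vertex of level $j$ having weight $1/a_j$, and its level rises by one. After every $m$th step a new vertex of level $0$ becomes active.

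We allow any initial configuration of $s\ge1$ active vertices $1,\dots,s$ with levels $d_1,\dots,d_s\ge0$. Later vertices are numbered $s+1,s+2,\dots$ and have $d_v=0$. The model of the introduction has $s=2$ and $d_1=d_2=0$. The rooted trees of \cite{Iyer,IyerCounter} have $m=s=1$ and $d_1=0$, the level being the number of children. Write $\ell_v(n)$ for the level of $v$ after $n$ steps.

The maximal level tends to infinity almost surely. Indeed, while all levels are at most $D$, vertex $1$ is chosen at step $n$ with conditional probability at least $c_D/(s+n)$, for some $c_D>0$. If this lasted forever, vertex $1$ would be chosen infinitely often by the conditional Borel--Cantelli lemma, a contradiction. Consequently the vertex that is still placing its edges is irrelevant to persistence, and the level of a persistent hub tends to infinity.

\paragraph{The embedding.}
Give each vertex $v$ \emph{clocks} $E_{v,0},E_{v,1},\dots$, all independent and exponential of mean one. Vertex $v$ is activated at a time $B_v$, with $B_v=0$ for $v\le s$. Put
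\[
\tau_{v,j}=B_v+\sum_{l=d_v}^{j-1}a_lE_{v,l}\qquad(j\ge d_v).
\]
For $j>d_v$, we say that $v$ \emph{rings} at time $\tau_{v,j}$ and moves to level $j$. Put $t_0=0$. Recursively, let $t_n$ be the first time after $t_{n-1}$ at which an active vertex rings, and set $B_{s+k}=t_{mk}$. Almost surely no two rings are simultaneous. By lack of memory, the levels at the times $t_n$ form the discrete process above.

Note that $B_v$ is a function of the clocks of the vertices $w<v$. The limit $\zeta=\lim t_n$ may be finite. All $\tau_{v,j}$ are defined regardless, and the rings that occur in the discrete process are exactly those before $\zeta$.

Let $D_u=\{\ell_u(n)\to\infty\}$. Almost surely,
\begin{equation}\label{eq:hubfirst}
u\text{ is a persistent hub}\ \Longrightarrow\ D_u\text{ holds and, for each }v,\ \tau_{u,j}\le\tau_{v,j}\text{ for all large }j.
\end{equation}
Indeed, on $D_u$ every $\tau_{u,j}$ is less than $\zeta$. So each large $j$ with $\tau_{v,j}<\tau_{u,j}$ gives a different step at which $v$ has higher level than $u$.

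\paragraph{Scores.}
Assume \eqref{S}, and let $U_{v,j}$ be the variable $U_j$ built from the clocks of $v$. The \emph{score} of $v$ is $X_v=\lim_{j\to\infty}(\tau_{v,j}-\Phi_j)$. By \eqref{eq:decomp},
\begin{equation}\label{eq:score}
X_v=\tau_{v,j}+U_{v,j}\qquad\text{for all }j\ge d_v.
\end{equation}
The scores are almost surely distinct, since $X_v=B_v+U_{v,d_v}$ has a continuous law given the clocks of earlier vertices. Put
\[
A_u=\{X_u<X_v\text{ for all }v\ne u\}.
\]

\begin{lemma}\label{lem:score}
Assume \eqref{S}. Up to null sets,
\[
\{u\text{ is a persistent hub}\}=\{u\text{ is a strict persistent hub}\}=A_u\subseteq D_u,
\]
and $A_u\cap\{\zeta<\infty\}=D_u\cap\{\zeta<\infty\}$.
\end{lemma}

\begin{proof}
If $u$ is a persistent hub, then $A_u$ holds by \eqref{eq:hubfirst} and the distinctness of the scores.

Let $\cF_n$ be generated by $t_1,\dots,t_n$ and the vertices that ring at these times. By lack of memory, given $\cF_n$, the variables $X_v-t_n$ for active $v$ are independent, with distribution functions $F_{\ell_v(n)}$. Put $\pi_n=\P(A_u\mid\cF_n)$, so that $\pi_n\to\P(A_u\mid\cF_\infty)$ almost surely.

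\emph{Step 1: $A_u\subseteq D_u$.} There are $s+\lfloor n/m\rfloor$ active vertices after $n$ steps, and $F_l\ge F$ for all $l$. So on $\{\ell_u(n)=d\}$,
\[
\pi_n\le\E\bigl[(1-F(U_d))^{s+\lfloor n/m\rfloor-1}\bigr].
\]
For fixed $d$ the right side tends to $0$, because $F(U_d)>0$ almost surely by Lemma~\ref{lem:basic}(d). On $D_u^c$ the level of $u$ is eventually constant, so $\P(A_u\mid\cF_\infty)=0$ there. As $D_u\in\cF_\infty$, we get $\P(A_u\setminus D_u)=0$.

\emph{Step 2: $A_u\in\cF_\infty$ up to a null set.} On $\{\zeta=\infty\}$ every ring is observed, so all scores are determined by $\cF_\infty$.

On $D_u\cap\{\zeta<\infty\}$ we have $\tau_{u,j}\uparrow\zeta$. Hence $\Phi_\infty<\infty$ and $X_u=\zeta-\Phi_\infty$. Only finitely many rings precede any time $t<\zeta$, so $\lim_j\tau_{v,j}\ge\zeta$ for every $v$. This says that $X_v\ge X_u$. With Step 1, we obtain $A_u\cap\{\zeta<\infty\}=D_u\cap\{\zeta<\infty\}$, which belongs to $\cF_\infty$.

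\emph{Step 3.} By Step 2, $\pi_n\to1$ almost surely on $A_u$. If $u$ and $v\ne u$ are active and $\ell_v(n)\ge\ell_u(n)$, then $F_{\ell_v(n)}\ge F_{\ell_u(n)}$, and therefore
\[
\pi_n\le\P(X_u<X_v\mid\cF_n)\le1/2.
\]
On $A_u$ this can happen for only finitely many $n$. So $u$ is a strict persistent hub.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

If $\Phi_\infty<\infty$, then \eqref{S} holds and $\zeta\le\lim_j\tau_{1,j}<\infty$. So the second paragraph of the theorem follows from the first and Lemma~\ref{lem:score}. We prove the first.

\subsection{Necessity}

Suppose \eqref{S} fails; for $m=1$ this case is in \cite{Iyer}. Fix $u\ne v$ and put $Y_j=\sum_{l<j}a_l(E_{v,l}-E_{u,l})$. The variance of $Y_j$ tends to infinity. By Lemma~\ref{lem:anti}, with probability at least $1/144$ we have $Y_j\le-\sqrt{\operatorname{Var}Y_j}/12$ for infinitely many $j$. The tail event $\{\liminf Y_j=-\infty\}$ therefore has probability one. The difference $\tau_{v,j}-\tau_{u,j}-Y_j$ is constant for large $j$. By \eqref{eq:hubfirst}, $u$ is almost surely not a persistent hub.

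Now suppose that \eqref{S} holds and \eqref{C} fails. Fix $u$. On $D_u$, at least $mk$ steps have taken place by time $\tau_{u,d_u+mk}$, so $B_{s+k}\le\tau_{u,d_u+mk}$. By \eqref{eq:score}, almost surely on $D_u$,
\[
\sum_{k\ge1}F(X_u-B_{s+k})\ge\sum_{k\ge1}F(U_{u,d_u+mk})=\infty.
\]
The last equality holds because $F(U_{u,j})$ is nonincreasing in $j$ and has infinite sum.

For $v>\max(u,s)$, the conditional probability of $\{X_v\le X_u\}$ given the clocks of all $w<v$ is $F(X_u-B_v)$. By the conditional Borel--Cantelli lemma, almost surely on $D_u$ there are infinitely many $v$ with $X_v\le X_u$. Thus $\P(A_u\cap D_u)=0$. By Lemma~\ref{lem:score}, $u$ is almost surely not a persistent hub.

\subsection{Sufficiency}

\begin{prop}\label{prop:uniform}
Assume \eqref{S} and \eqref{C}. There is $\delta>0$, depending only on $f$ and $m$, such that $\P(A_1\cup\dots\cup A_s)\ge\delta/4$ for every initial configuration $(d_1,\dots,d_s)$.
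\end{prop}

\begin{proof}
By \eqref{C} and dominated convergence, $\sum_j\min\{\delta,F(U_j)\}\to0$ almost surely as $\delta\downarrow0$. With $\delta_0$ as in Lemma~\ref{lem:key}, fix $0<\delta\le\min\{\delta_0,1/24\}$ such that
\begin{equation}\label{eq:delta}
\P\Bigl(\sum_{j\ge0}\min\{\delta,F(U_j)\}\le\frac1{24}\Bigr)\ge\frac12.
\end{equation}
Given the initial configuration, use continuity to choose $y\in\mathbb R$ with
\begin{equation}\label{eq:y}
\sum_{v=1}^sF_{d_v}(y)=\delta.
\end{equation}
In particular $F(y)\le\delta$.

\emph{Step 1: a good candidate.} Fix $u\le s$ and let
\[
K_u=\{X_u\le y\}\cap\Bigl\{\sum_{j>d_u}\min\{\delta,F(U_{u,j})\}\le\frac1{24}\Bigr\}.
\]
Since $X_u=U_{u,d_u}$, both events depend only on the clocks of $u$, and both are decreasing in these clocks. (To have this hold everywhere, define each series $R_j$ as the upper limit of its partial sums.) Harris' inequality and \eqref{eq:delta} give
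\begin{equation}\label{eq:K}
\P(K_u)\ge F_{d_u}(y)/2.
\end{equation}

Condition on a realisation of the clocks of $u$ that lies in $K_u$. Write $\P_u$ and $\E_u$ for the conditional probability and expectation, and put $x=X_u\le y$. For every $t\ge0$ we have $F(x-t)\le\delta$. Since $x-\tau_{u,j}=U_{u,j}$, the definition of $K_u$ gives
\begin{equation}\label{eq:own}
\sum_{j>d_u}F(x-\tau_{u,j})\le\frac1{24}.
\end{equation}

\emph{Step 2: the first dangerous vertex.} Call $v\ne u$ \emph{dangerous} if $X_v\le x$, or if $\tau_{v,j}-\Phi_j\le x$ for some $j\ge d_v$. If no vertex is dangerous, then $A_u$ holds.

For $v\neq u$, let $I_v$ be the indicator that no vertex $w<v$ is dangerous, and let $\mu_v=F_{d_v}(x-B_v)$. Under $\P_u$, the pair $(I_v,B_v)$ is determined by the clocks of the vertices $w<v$, so it is independent of the clocks of $v$. Decomposing according to the first dangerous vertex and applying Lemma~\ref{lem:key}(a) at $x-B_v$, we get
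\begin{equation}\label{eq:first}
\P_u(A_u^c)\le e\sup_{N\ge s}Q_N,\qquad\text{where}\quad Q_N=\sum_{v\le N,\ v\ne u}\E_u[I_v\mu_v]\le N.
\end{equation}

\emph{Step 3: a bound on $Q_N$.} By \eqref{eq:y}, the initial vertices contribute at most $\delta$ to $Q_N$.

Every $v>s$ is activated by a ring, so $B_v=\tau_{w,j}$ for some $w<v$ and $j>d_w$. Different $v$ give different pairs $(w,j)$, and $\mu_v=F(x-\tau_{w,j})$. If $w\ne u$ and $I_v=1$, then $I_w=1$ and $w$ is not dangerous, so $\tau_{w,j}-\Phi_j>x$. Hence
\[
\sum_{s<v\le N}I_v\mu_v\le\sum_{j>d_u}F(x-\tau_{u,j})+\sum_{w\le N,\ w\ne u}I_w\sum_{j>d_w}F(x-\tau_{w,j})\,\one_{\{\tau_{w,j}-\Phi_j>x\}}.
\]
The first sum on the right is bounded by \eqref{eq:own}. In the term indexed by $w$, condition on $(I_w,B_w)$ and apply Lemma~\ref{lem:key}(b) at $x-B_w$. This is allowed because $F(x-B_w)\le\delta\le\delta_0$. It shows that this term has expectation at most $\frac12\E_u[I_w\mu_w]$. Therefore
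\[
Q_N\le\delta+\frac1{24}+\frac12Q_N.
\]
Since $Q_N$ is finite and $\delta\le1/24$, we get $Q_N\le1/6$.

By \eqref{eq:first}, $\P_u(A_u^c)\le e/6<1/2$. With \eqref{eq:K}, this gives $\P(A_u)\ge F_{d_u}(y)/4$. The events $A_u$ are disjoint, so summing over $u\le s$ and using \eqref{eq:y} completes the proof.
\end{proof}

Let $\mathsf H$ be the event that there is a strict persistent hub, and let $\mathcal G_k$ be generated by the first $mk$ steps of the discrete process. Given $\mathcal G_k$, the future is a copy of the same process, started from the current list of levels. By Proposition~\ref{prop:uniform} and Lemma~\ref{lem:score},
\[
\P(\mathsf H\mid\mathcal G_k)\ge\delta/4\qquad\text{for every }k.
\]
By L\'evy's zero--one law, the left side tends to $\one_{\mathsf H}$ almost surely. So $\P(\mathsf H)=1$, and Theorem~\ref{thm:main} is proved. \qed

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:upper}}

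Integrating the joint density of $a_0E_0,\dots,a_{k-1}E_{k-1}$ over a simplex gives, for $k\ge1$ and $t\ge0$,
\begin{equation}\label{eq:ball}
\exp\Bigl(-\frac{t}{\min_{l<k}a_l}\Bigr)\,\frac{t^k}{k!\,a_0\cdots a_{k-1}}\le\P(T_k\le t)\le\frac{t^k}{k!\,a_0\cdots a_{k-1}}.
\end{equation}

We specify counterexamples through the sequence $(a_l)$. The values $f(k)$ for $k<m$ play no role and may be taken equal to $g(k)$ or $h(k)$. By Lemma~\ref{lem:tests}, to disprove \eqref{C} it suffices to show that $jF(-\Phi_j)\not\to0$. By \eqref{eq:decomp},
\[
F(-\Phi_j)=\P(T_j+R_j\le0).
\]

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose \eqref{eq:lower} holds and $f\ge g$. Then \eqref{S} holds and $\sigma_j^2=O(j^{-\eps})$. Let $(T'_j,R'_j)$ be an independent copy of $(T_j,R_j)$. The exponential Markov inequality with $\lambda=1/(2\sigma_j)$ gives
\[
\E F(U_j)=\P(T'_j+R'_j-R_j\le0)\le\prod_{l<j}\frac1{1+\lambda a_l}\ \prod_{l\ge j}\frac1{1-\lambda^2a_l^2}.
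\]
The second product is at most $(1-\lambda^2\sigma_j^2)^{-1}=4/3$. Fix an integer $k>2/\eps$. For $j\ge k$, the first product is at most $(2\sigma_j)^k/(a_0\cdots a_{k-1})=O(j^{-k\eps/2})$. So $\sum_j\E F(U_j)<\infty$, and \eqref{C} holds.

Conversely, suppose \eqref{eq:lower} fails. Put $b_l=1/g(m+l)$ and $\beta_n^2=\sum_{l\ge n}b_l^2$. If $\beta_0=\infty$, take $f=g$. Otherwise
\begin{equation}\label{eq:slow}
\limsup_{n\to\infty}\sqrt n\,\beta_n^{k+1}=\infty\qquad\text{for every }k\ge1.
\end{equation}
We construct $a_l\le b_l$ in stages, starting with $a_0=b_0$.

Suppose $a_0,\dots,a_{k-1}$ are defined. By \eqref{eq:ball} there is $c>0$ with $\P(T_k\le t)\ge ct^k$ for $0\le t\le\beta_0$. By \eqref{eq:slow} we can choose $n$ with $n\ge k+\sqrt n$ and
\[
c\Bigl(\frac{\beta_n}{48}\Bigr)^k\,\frac{\beta_n\sqrt n}{96\beta_0}\ge1.
\]
Then choose $k'>n$ with $\sum_{n\le l<k'}b_l^2\ge\beta_n^2/4$, and set
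\[
a_l=\min\{b_l,\ \beta_0/\sqrt n\}\quad(k\le l<n),\qquad a_l=b_l\quad(n\le l<k').
\]
The next stage starts from $k'$.

The resulting sequence satisfies \eqref{S}. For a given stage, put $j=k+\lfloor\beta_n\sqrt n/(96\beta_0)\rfloor$. Then $j\le n$, so $\sigma_j\ge\beta_n/2$ and $\E T_{k,j}\le\beta_n/96$. By Markov's inequality and Lemma~\ref{lem:anti},
\begin{align*}
F(-\Phi_j)&\ge\P\Bigl(T_k\le\frac{\beta_n}{48}\Bigr)\,\P\Bigl(T_{k,j}\le\frac{\beta_n}{48}\Bigr)\,\P\Bigl(R_j\le-\frac{\beta_n}{24}\Bigr)\\
&\ge c\Bigl(\frac{\beta_n}{48}\Bigr)^k\cdot\frac12\cdot\frac1{144}\ \ge\ \frac1{288\,j}.
\end{align*}
This holds for infinitely many $j$, so \eqref{C} fails.

If $g$ is nondecreasing, then $(b_l)$ is nonincreasing, and so $b_n\le\beta_0/\sqrt n$. It follows that $(a_l)$ is nonincreasing, that is, $f$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose \eqref{eq:upper} holds, $f\le h$, and $f$ satisfies \eqref{S}. Then there is $c>0$ with $\Phi_j\ge2c\sqrt{\log j}$ for all large $j$. Fix $J$ with $\sigma_J^2\le c^2/4$. Since $R_j\to0$, almost surely $U_j+\Phi_J\le-c\sqrt{\log j}$ for all large $j$. For those $j$, Lemma~\ref{lem:basic}(c) gives
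\[
F(U_j)\le F_J(U_j)=G_J(U_j+\Phi_J)\le\exp\Bigl(-\frac{c^2\log j}{2\sigma_J^2}\Bigr)\le j^{-2}.
\]
So \eqref{C} holds.

Conversely, suppose \eqref{eq:upper} fails, and put $b_l=1/h(m+l)$. We construct $a_l\ge b_l$ in stages $i=1,2,\dots$, starting with $a_0=b_0$.

At stage $i$, suppose $a_0,\dots,a_{k-1}$ are defined, and let $\eps=2^{-i}$. Since \eqref{eq:upper} fails, we can choose $n>k$ such that $r=\lfloor(\log n)/5\rfloor$ satisfies
\[
\Phi_k+\sum_{k\le l<n}b_l\le\frac{\sqrt{\eps r}}{24}.
\]
In particular $r\ge1$. Put $\theta=\min\{b_n,\sqrt{\eps/r}\}$ and $L=\lceil\eps/(r\theta^2)\rceil$, so that $\eps/r\le L\theta^2\le2\eps/r$. With $k'=n+rL$, set
\[
a_l=b_l\quad(k\le l<n),\qquad a_l=\max\{b_l,\theta\}\quad(n\le l<k').
\]
The next stage starts from $k'$.

Stage $i$ contributes at most $rL\theta^2\le2^{1-i}$ to $\sum_l(a_l^2-b_l^2)$, so \eqref{S} holds. If $(b_l)$ is nonincreasing, then so is $(a_l)$, because $\theta\le b_n$.

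Split $[n,k')$ into $r$ intervals of length $L$. The sum of $a_l(E_l-1)$ over any one interval has variance at least $\eps/r$. By Lemma~\ref{lem:anti}, it is at most $-\sqrt{\eps/r}/12$ with probability at least $1/144$. Also $\P(R_{k'}\le0)\ge1/e$. Since $2\Phi_n\le\sqrt{\eps r}/12$ and $144<e^5$, independence gives
\[
\P(R_n\le-2\Phi_n)\ge144^{-r}/e\ge1/(en).
\]
Therefore
\[
F(-\Phi_n)\ge\P(T_n\le2\Phi_n)\,\P(R_n\le-2\Phi_n)\ge\frac1{2en}
\]
for infinitely many $n$, and \eqref{C} fails.
\end{proof}

\section{Dependence on $m$, and the form of the criterion}

Assume \eqref{S}. Replacing $m$ by $m+1$ replaces $(a_0,a_1,\dots)$ by $(a_1,a_2,\dots)$. With the exponential variables shifted accordingly, $U_j$ becomes $U_{j+1}+a_0$ and $F(x)$ becomes $F_1(x-a_0)$. So, in the notation belonging to $(f,m)$, condition \eqref{C} for $(f,m+1)$ reads
\begin{equation}\label{eq:next}
\sum_{j\ge1}F_1(U_j)<\infty\quad\text{almost surely}.
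\end{equation}

\begin{prop}\label{prop:examples}
For every $m$, each of the following occurs for some $f$ with $\sum1/f(k)<\infty$.
\begin{enumerate}
\item[(a)] $\sum_jF(-\Phi_j)<\infty$, but \eqref{C} fails.
\item[(b)] \eqref{C} holds, but $\sum_j\E F(U_j)=\infty$ and \eqref{eq:next} fails.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\rho_i=8$ for (a) and $\rho_i=8i^2$ for (b). Start with $k_1=64$, $a_0=\dots=a_{63}=1$ and $\theta_0=1$. At stage $i\ge1$, write $k=k_i$, $\rho=\rho_i$ and $c=1/(k!\,a_0\cdots a_{k-1})$. Choose $\theta=\theta_i>0$ so small that
\[
\theta\le\frac{\theta_{i-1}}2,\qquad 2\rho\theta\le\min_{l<k}a_l,\qquad c(\rho\theta)^k\le\frac1{64(i+1)^2},\qquad 2e\rho^k\theta\le1.
\]
Put $N=\lceil1/(c(\rho\theta)^k)\rceil$, $n=k+N-1$ and $k_{i+1}=n+1$. On the block $J_i=\{k,\dots,n\}$, set $a_l=\theta/N$ for $l<n$, and $a_n=\theta$. Then
\[
k_i\ge64i^2,\qquad 1\le Nc(\rho\theta)^k\le2,\qquad \sum_{l\ge k}a_l\le4\theta.
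\]

Let $V_j=\sum_{l\ge j}a_lE_l=U_j+\Phi_\infty$ and $H(t)=\P(V_0\le t)$. Then $F(U_j)=H(V_j)$ and $F(-\Phi_j)=H(\E V_j)$. We have $V_0=T_k+V_k$, and $\P(V_k\le8\theta)\ge1/2$ by Markov's inequality. So \eqref{eq:ball} gives
\begin{equation}\label{eq:H}
H(t)\le ct^k\quad(t\ge0),\qquad H(t)\ge\frac c{2e}\Bigl(\frac t2\Bigr)^k\quad(16\theta\le t\le4\rho\theta).
\end{equation}
Note also that $\theta E_n\le V_j\le V_k$ for $j\in J_i$. The events $\{E_n\ge16\}$, one for each block, are independent and have probability $e^{-16}$. Almost surely, infinitely many of them occur.

(a) Here $\rho=8$. By \eqref{eq:H},
\[
\sum_{j\in J_i}F(-\Phi_j)\le Nc(4\theta)^k\le2^{1-k},
\]
which is summable over $i$. But whenever $E_n\ge16$,
\[
\sum_{j\in J_i}F(U_j)\ge NH(16\theta)\ge\frac1{2e}.
\]
So \eqref{C} fails.

(b) Here $\rho=8i^2$, so Markov's inequality gives $\P(V_k>\rho\theta/2)\le i^{-2}$. By the Borel--Cantelli lemma, almost surely for all large $i$,
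\[
\sum_{j\in J_i}F(U_j)\le Nc(\rho\theta/2)^k\le2^{1-k}.
\]
So \eqref{C} holds. On the other hand,
\[
\sum_{j\in J_i}\E F(U_j)\ge\P(E_n\ge4\rho)\,NH(4\rho\theta)\ge\frac{e^{-32i^2}\,2^{k}}{2e},
\]
which tends to infinity because $k\ge64i^2$.

Finally, $F_1(U_j)=H_1(V_j)$, where $H_1(t)=\P(V_1\le t)$. Applying \eqref{eq:ball} to $a_1,\dots,a_{k-1}$, and recalling that $a_0=1$, we get
\[
H_1(16\theta)\ge\frac12\P(T_{1,k}\le8\theta)\ge\frac{c\,\theta^{k-1}}{2e}.
\]
Whenever $E_n\ge16$, it follows that
\[
\sum_{j\in J_i}F_1(U_j)\ge\frac{Nc\,\theta^{k-1}}{2e}\ge\frac1{2e\rho^k\theta}\ge1.
\]
So \eqref{eq:next} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}]
Since $F\le F_1$, condition \eqref{eq:next} implies \eqref{C}. So if $(f,m+1)$ is persistent, then so is $(f,m)$, and $m_*$ exists. Constant $f$ has $m_*=0$, and $f(k)=k$ has $m_*=\infty$ by Corollary~\ref{cor}(a). For each $m\in\N$, Proposition~\ref{prop:examples}(b) gives an $f$ with $m_*=m$.
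\end{proof}

\end{document}
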